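\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\SS}{\mathbb{S}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

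\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{On Chow motives of linear sections of the spinor tenfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kuznetsov's theorem that a smooth linear section of the spinor tenfold
of dimension at least~5 has integral Chow motive of Lefschetz type, with explicit multiplicities.
We reduce the theorem to a torus action on a single hyperplane section.
No blowups, spinor bundles, or derived categories are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Let $\SS$ be a half-spinor representation of $\Spin(10)$. The closed orbit
\begin{equation*}
X \cong \OGr_+(5,10) \subset \P(\SS) = \P^{15}
\end{equation*}
is called the {\sf spinor tenfold}.
A subspace $K \subset \SS^\vee$ of dimension $k$ cuts out the linear section
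\begin{equation*}
X_K = X \cap \P(K^\perp).
\end{equation*}
Kuznetsov proved in~\cite[Section~4.4]{K} that if $k \le 5$ and $X_K$ is smooth of dimension $10-k$,
then its Chow motive with \emph{integral} coefficients is a sum of powers of the Lefschetz motive~$\bL$.
His list of multiplicities can be written as one formula:
\begin{equation}
\label{eq:main}
\bM(X_K) \cong \bigoplus_{i=0}^{10-k} \bL^i \ \oplus\ \bigoplus_{i=3}^{7-k} \bL^i.
\end{equation}
These varieties carry full exceptional collections, but that alone is not enough:
Lin, Zhang, and Zhang~\cite[Corollary~1.8]{LZZ} have recently constructed varieties with full exceptional collections
whose integral motives are not of Lefschetz type.

The proof in~\cite{K}, which is the only one we know of, begins by identifying the blowup of $\P(\SS)$ along~$X$
with the projectivization of a spinor bundle on an 8-dimensional quadric.
This gives a non-flat map from the blowup of $\P(K^\perp)$ along $X_K$ to the quadric.
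Its jumping locus is determined, and a second blowup turns the map into a projective bundle.
The multiplicities are found separately in~\cite[Section~3.4]{K}, by means of homological projective duality.
The purpose of this note is to replace all of these steps with an elementary argument.

\subsection{Results}

We prove~\eqref{eq:main} for all smooth sections with $k \le 5$ (Theorem~\ref{theorem:main}).
The idea is to look at the hyperplane sections \emph{containing} $X_K$.
Although $X_K$ has moduli for $k \ge 4$, each of these is isomorphic to one fixed variety $Y$,
which has a $\Gm$-action with 14 fixed points and is therefore a union of 14 affine cells (Corollary~\ref{corollary:y}).

The isomorphism with $Y$ is given by one exponential followed by row operations on a vector of length~5,
and this works in a family.
So the universal hyperplane section $\cH_K \to \P(K)$ is a product with fiber~$Y$
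away from finitely many hyperplanes of $\P(K)$ (Proposition~\ref{proposition:normal-form}).
By induction on $k$, the variety $\cH_K$ satisfies a K\"unneth formula for Chow groups.
The self-intersection formula passes this property to $X_K$ (Lemma~\ref{lemma:cayley}), and the motive of $X_K$ is then of Lefschetz type.
The same fibration gives $\chi(X_K) = 16 - 2k$, which is the only numerical information not supplied by the Lefschetz hyperplane theorem.

Several ingredients are borrowed.
The normal form of a single spinor is due to Igusa~\cite{I}.
The relation between K\"unneth formulas and Lefschetz motives can be found in Totaro~\cite[Theorem~4.1]{T}.
Passing from $X_K$ to $\cH_K$ is the Cayley trick, whose effect on integral Chow groups was computed by Jiang~\cite[Theorem~3.1]{J}.
For linear sections of Grassmannians, the two projections of the universal hyperplane section were compared
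by Borisov~\cite{B} in the Grothendieck ring of varieties and by Laterveer~\cite{L} for motives.
What we add is the trivialization of $\cH_K$ and its application to~\eqref{eq:main}.
We prove what we need of the results just mentioned, and use no statement from~\cite{K}.
Apart from textbook facts on spinors and Chow groups, we rely only on the theorems of Bertini, Lefschetz, and Bia{\l}ynicki-Birula.

\subsection{Structure of the paper}

Section~\ref{section:preliminaries} fixes coordinates on $\SS$ and recalls the K\"unneth property.
Section~\ref{section:hyperplanes} brings a family of hyperplanes to a normal form and describes~$Y$.
In Section~\ref{section:universal} we study the two projections of $\cH_K$ and deduce the theorem.

\subsection{Conventions}

The base field $\Bbbk$ is algebraically closed of characteristic~0, and schemes are of finite type over it.
The points of $\P(K)$ are the lines in $K$.
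Chow groups and motives have integral coefficients, and motives are covariant, so that $\CH^i(Z) = \Hom(\bM(Z),\bL^i)$.
Betti numbers $b_i$ and the Euler characteristic $\chi$ refer to $\ell$-adic cohomology with compact supports.
Calling $X_K$ {\sf smooth} always means that the scheme $X_K$ is smooth of dimension $10-k$.

\section{Preliminaries}
\label{section:preliminaries}

\subsection{The half-spinor representation}

Let $E$ be a vector space with basis $e_1,\dots,e_5$, let $f_1,\dots,f_5$ be the dual basis, and put $G = \Spin(E \oplus E^\vee)$.
We use the standard model
\begin{equation*}
\SS = \Bbbk \oplus \bw2E \oplus \bw4E,
\qquad
\SS^\vee = \Bbbk \oplus \bw2E^\vee \oplus \bw4E^\vee.
\end{equation*}
The exterior monomials $e_I$ and $f_I$, for $I \subset \{1,\dots,5\}$ of even size, form dual bases.
We write $1$ for $f_\varnothing$.
The following facts are classical, see~\cite[Chapter~III]{C} or~\cite[Sections~20.1 and~23.3]{FH}.
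\begin{itemize}
\item[(S1)]
The Lie algebra of $G$ is $\fg = \bw2E \oplus \mathfrak{gl}(E) \oplus \bw2E^\vee$.
Its three summands change the degree in~$\SS$ by $2$, $0$, and $-2$ respectively.
\item[(S2)]
The group $G$ contains $\SL(E)$, acting on $\SS$ and $\SS^\vee$ in the natural way.
For $\omega \in \bw2E^\vee$ it contains an element $\exp(\omega)$, depending polynomially on $\omega$,
which acts on $\SS^\vee$ as multiplication by $1 + \omega + \frac12\omega^2$.
\item[(S3)]
The Weyl group permutes the 16 points $[e_I]$ transitively.
\item[(S4)]
The variety $X$ is the orbit of $[e_\varnothing]$.
Its points with nonzero $e_\varnothing$-coordinate are the points $[e_\varnothing + \xi + \frac12\xi^2]$ with $\xi \in \bw2E$.
\end{itemize}
Moreover, $X$ is paved by 16 Schubert cells, and
\begin{equation}
\label{eq:betti-x}
\big(b_0(X),b_2(X),\dots,b_{20}(X)\big) = (1,1,1,2,2,2,2,2,1,1,1).
\end{equation}
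Here and below a {\sf paving} is a finite filtration by closed subsets whose successive differences, the cells, are affine spaces.

\subsection{The K\"unneth lemma}

\begin{definition}
A scheme $Z$ has the {\sf K\"unneth property} if the exterior product
\begin{equation*}
\CH_*(Z) \otimes \CH_*(T) \to \CH_*(Z \times T)
\end{equation*}
is surjective for every smooth projective variety $T$.
\end{definition}

The next lemma is standard, cf.~\cite[Example~1.10.2]{F} and~\cite[Theorem~4.1]{T}.

\begin{lemma}
\label{lemma:kunneth}
\textup{(1)} If $Z$ has the K\"unneth property, then so does every open subscheme of $Z \times \AA^n$.

\noindent\textup{(2)} Let $Z$ be the union of an open subscheme $U$ and closed subschemes $Z_1,\dots,Z_r$, all with the K\"unneth property.
Then $Z$ has it too. In particular, a scheme with a paving has the K\"unneth property.

\noindent\textup{(3)} The motive of a smooth projective variety $Z$ with the K\"unneth property is a finite direct sum of powers of $\bL$.
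\end{lemma}

\begin{proof}
Pullback along $Z \times \AA^n \times T \to Z \times T$ and restriction to an open subscheme
are surjective on Chow groups~\cite[Propositions~1.8 and~1.9]{F}. This gives~(1).

For~(2), write the restriction of a class on $Z \times T$ to $U \times T$ as a sum of exterior products, and subtract their closures.
What remains is a sum of classes pushed forward from the $Z_i \times T$, and these are again sums of exterior products.

For~(3), take $T = Z$ and write the diagonal as $\sum_\nu \alpha_\nu \times \beta_\nu$
with $\alpha_\nu \in \CH^{d_\nu}(Z)$ and $\beta_\nu \in \CH_{d_\nu}(Z)$.
These classes define morphisms
\begin{equation*}
\bM(Z) \xrightarrow{\ \alpha\ } \bigoplus_\nu \bL^{d_\nu} \xrightarrow{\ \beta\ } \bM(Z)
\end{equation*}
whose composition is the identity, so $\bM(Z)$ is the image of the idempotent $\alpha \circ \beta$.
Since $\Hom(\bL^i,\bL^j)$ is $\ZZ$ for $i = j$ and zero otherwise, this idempotent is a collection of idempotent integer matrices, one for each power of $\bL$.
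Such matrices are diagonalizable over $\ZZ$, and the claim follows.
\end{proof}

\section{Hyperplane sections of the spinor tenfold}
\label{section:hyperplanes}

In this section we show that the hyperplanes containing a smooth $X_K$ are all conjugate to one fixed hyperplane,
and we describe the corresponding section of $X$.

\subsection{Pure spinors}

A nonzero element $\kappa \in \SS^\vee$ is {\sf pure} if $g\kappa \in \Bbbk \cdot 1$ for some $g \in G$.
We need one direction of the known smoothness criterion, see~\cite[Section~3.3]{K} and~\cite[Lemma~2.2]{LM}.

\begin{lemma}
\label{lemma:pure}
If $k \le 5$ and $X_K$ is smooth, then $K$ contains no pure spinors.
\end{lemma}

\begin{proof}
Otherwise, after translating by $G$, we may assume that $K$ has a basis $1,\kappa_2,\dots,\kappa_k$.
The space $\P(\bw4E) \cong \P^4$ is the $\SL(E)$-orbit of $[e_{1234}]$, so it lies in $X$ by~(S3) and~(S4).
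As $k - 1 \le 4$, the forms $\kappa_2,\dots,\kappa_k$ have a common zero $x = [u]$ on it.
By~(S1), the tangent space $\Bbbk u + \fg u$ to the cone over $X$ at $u$ is contained in $\bw2E \oplus \bw4E$,
where the form $1 = f_\varnothing$ vanishes.
Hence $x \in X_K$ and $\dim T_xX_K \ge 10 - (k-1)$, a contradiction.
\end{proof}

\subsection{The normal form in families}

We set
\begin{equation*}
\kappa_0 := 1 + f_{1234} \in \SS^\vee,
\qquad
Y := X \cap \P(\kappa_0^\perp).
\end{equation*}
The {\sf universal hyperplane section} associated with $K$ is the divisor
\begin{equation*}
\cH_K := \{ (x,\kappa) \in X \times \P(K) \mid \kappa(x) = 0 \}.
\end{equation*}
Its projection to $\P(K)$ is denoted by $\pi$.

\begin{proposition}
\label{proposition:normal-form}
Assume that $1 \le k \le 5$ and $K$ contains no pure spinors.
Then there is an open subset $U \subset \P(K)$, the complement of a nonempty finite collection of hyperplanes,
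such that $\pi^{-1}(U) \cong Y \times U$ over $U$.
Furthermore, every fiber of $\pi$ is isomorphic to $Y$.
\end{proposition}

\begin{proof}
Some $e_I$ is nonzero as a linear function on $K$. By~(S3) we may translate $K$ so that $I = \varnothing$. Then
\begin{equation*}
A := \{\kappa \in K \mid \kappa(e_\varnothing) = 1\} \cong \AA^{k-1}
\end{equation*}
is an affine chart of $\P(K)$.
Write $\kappa \in A$ as $1 + \omega + \psi$, with $\omega \in \bw2E^\vee$ and $\psi \in \bw4E^\vee$. By~(S2),
\begin{equation*}
\exp(-\omega)\,\kappa = 1 + \eta(\kappa),
\qquad\text{where}\quad
\eta(\kappa) = \psi - \tfrac12\omega^2 \in \bw4E^\vee.
\end{equation*}
Since $\kappa$ is not pure, $\eta(\kappa) \ne 0$. So $\eta$ defines a morphism $A \to \P(\bw4E^\vee) = \P^4$.
As $\dim A \le 4$, its fiber over a general point of $\P^4$ is finite, and is empty if $k \le 4$.
Choose linear coordinates on $\bw4E^\vee$ in which this point is $(0:0:0:0:1)$, and write $\eta = (\eta_1,\dots,\eta_5)$.
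Let $U$ be obtained from $A$ by removing one affine hyperplane through each point of the fiber.

The functions $\eta_1,\dots,\eta_4$ have no common zero on the affine variety $U$, so they generate the unit ideal of $\Bbbk[U]$.
Adding a suitable $\Bbbk[U]$-linear combination of them to $\eta_5$, we make the last entry of $\eta$ equal to~1.
Subtracting multiples of this entry, we make the other four equal to~0.
These row operations define a morphism $s \colon U \to \SL(\bw4E^\vee)$ such that $s(\kappa)\eta(\kappa)$ is a constant nonzero vector.
After multiplying $s$ by a constant matrix, this vector is $f_{1234}$.

Now $\bw4E^\vee \cong E$ as a representation of $\SL(E)$, so we may view $s$ as a morphism to $\SL(E) \subset G$.
This subgroup fixes $1 \in \SS^\vee$. Hence the morphism
\begin{equation*}
g \colon U \to G, \qquad g(\kappa) := s(\kappa)\exp(-\omega),
\end{equation*}
satisfies $g(\kappa)\kappa = \kappa_0$.
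The automorphism $(x,\kappa) \mapsto (g(\kappa)x,\kappa)$ of $X \times U$ therefore takes $\pi^{-1}(U)$ to $Y \times U$.

The last statement follows by applying the first one to each line in $K$.
\end{proof}

\begin{remark}
By the Quillen--Suslin theorem, $\eta$ is a column of an invertible matrix over $\Bbbk[A]$, so one can even take $U = A$.
We will not use this.
\end{remark}

\subsection{The smooth hyperplane section}

Recall the theorem of Bia{\l}ynicki-Birula~\cite{BB1,BB2}:
if $\Gm$ acts on a smooth projective variety with finitely many fixed points,
then the variety has a paving with one cell for each fixed point.

\begin{corollary}
\label{corollary:y}
The variety $Y$ is smooth and has a paving with $14$ cells.
\end{corollary}

\begin{proof}
By Bertini's theorem $X$ has a smooth hyperplane section.
It is isomorphic to $Y$ by the case $k = 1$ of Lemma~\ref{lemma:pure} and Proposition~\ref{proposition:normal-form}.

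Let $\Gm$ act through $\diag(t,t^2,t^4,t^{-7},1) \in \SL(E)$. This fixes $\kappa_0$, and so preserves $Y$.
An even subset $I$ is determined by $I \cap \{1,2,3,4\}$, so the weights of the $e_I$ are the sums of the 16 subsets of $\{1,2,4,-7\}$.
These sums are $0,1,\dots,7$ and $-7,\dots,-1,0$.
Only the weight $0$ is repeated, and it belongs to $e_\varnothing$ and $e_{1234}$.
Thus the fixed points in $\P(\kappa_0^\perp)$ are $[e_\varnothing - e_{1234}]$ and the 14 points $[e_I]$ with $I \ne \varnothing, \{1,2,3,4\}$.
By~(S4) the first one is not on $X$, and by~(S3) the others are.
It remains to apply the theorem of Bia{\l}ynicki-Birula.
\end{proof}

\section{The universal hyperplane section}
\label{section:universal}

In this section we prove the theorem by comparing the two projections of $\cH_K$ in the diagram
\begin{equation}
\label{diagram:cayley}
\vcenter{\xymatrix@C=4em{
X_K \times \P(K) \ar@{^{(}->}[r]^-{j} \ar[d]_p & \cH_K \ar[r]^-{\pi} \ar[d] & \P(K) \\
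X_K \ar@{^{(}->}[r] & X
}}
\end{equation}

\subsection{The projection to $\P(K)$}

\begin{proposition}
\label{proposition:h}
Assume that $1 \le k \le 5$ and $K$ contains no pure spinors.
Then $\cH_K$ is smooth, has the K\"unneth property, and $\chi(\cH_K) = 14k$.
\end{proposition}

\begin{proof}
By Proposition~\ref{proposition:normal-form} and Corollary~\ref{corollary:y},
the divisor $\cH_K$ meets each $X \times \{\kappa\}$ in a smooth divisor isomorphic to $Y$.
So $\pi$ is a smooth projective morphism, $\cH_K$ is smooth, and $\chi(\cH_K) = \chi(Y)\,\chi(\P^{k-1}) = 14k$.

For the K\"unneth property we use induction on $k$. Proposition~\ref{proposition:normal-form} gives
\begin{equation*}
\cH_K = \pi^{-1}(U) \cup \cH_{K_1} \cup \dots \cup \cH_{K_r},
\end{equation*}
where the $K_i \subset K$ are subspaces of dimension $k-1$.
The closed subschemes $\cH_{K_i}$ are empty if $k = 1$, and have the K\"unneth property by induction otherwise.
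The open subscheme $\pi^{-1}(U) \cong Y \times U$ has it by Corollary~\ref{corollary:y} and Lemma~\ref{lemma:kunneth},
because $U$ is open in $\AA^{k-1}$.
We conclude by Lemma~\ref{lemma:kunneth}(2).
\end{proof}

\subsection{The projection to $X$}

The following is the part of the Cayley trick~\cite[Theorem~3.1]{J} that we need.

\begin{lemma}
\label{lemma:cayley}
Assume that $k \ge 1$ and that $X_K$ and $\cH_K$ are smooth.
If $\cH_K$ has the K\"unneth property, then so does $X_K$. Moreover,
\begin{equation}
\label{eq:euler}
\chi(\cH_K) = 16(k-1) + \chi(X_K).
\end{equation}
\end{lemma}

\begin{proof}
Let $H$ and $h$ be the hyperplane classes of $X$ and $\P(K)$.
Inside $X \times \P(K)$, the normal bundle of $X_K \times \P(K)$ is $\cO(H)^{\oplus k}$ and that of $\cH_K$ is $\cO(H+h)$.
So the normal bundle $\cN$ of the embedding $j$ in~\eqref{diagram:cayley} has rank $k-1$ and total Chern class $(1+H)^k(1+H+h)^{-1}$.
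Hence $c_{k-1}(\cN)$ is the sum of $(-h)^{k-1}$ and terms of smaller degree in $h$, and
\begin{equation*}
p_*c_{k-1}(\cN) = (-1)^{k-1}[X_K].
\end{equation*}

Let $T$ be a smooth projective variety, and keep the letters $p$ and $j$ for their products with~$T$.
For $\gamma \in \CH_*(X_K \times T)$, the self-intersection formula~\cite[Corollary~6.3]{F} and the projection formula give
\begin{equation*}
p_*j^*j_*p^*\gamma = p_*\big(c_{k-1}(\cN) \cdot p^*\gamma\big) = (-1)^{k-1}\gamma.
\end{equation*}
If $\cH_K$ has the K\"unneth property, we can write $j_*p^*\gamma = \sum \alpha_\nu \times \beta_\nu$.
Then $\gamma = (-1)^{k-1}\sum (p_*j^*\alpha_\nu) \times \beta_\nu$, which proves the first statement.

The projection $\cH_K \to X$ is the projectivization of a vector bundle of rank $k-1$ over $X \setminus X_K$, and of rank $k$ over $X_K$.
Thus $\chi(\cH_K) = (k-1)(16 - \chi(X_K)) + k\chi(X_K)$, which is~\eqref{eq:euler}.
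\end{proof}

\subsection{Integral Chow motives}

\begin{theorem}[Kuznetsov]
\label{theorem:main}
Let $0 \le k \le 5$, and let $X_K \subset X$ be a smooth linear section of codimension $k$.
Then, with integral coefficients,
\begin{equation*}
\bM(X_K) \cong \bigoplus_{i=0}^{10-k} \bL^i \ \oplus\ \bigoplus_{i=3}^{7-k} \bL^i,
\end{equation*}
the second sum being empty for $k = 5$.
The group $\CH^i(X_K)$ is isomorphic to $\ZZ^2$ for $3 \le i \le 7-k$, and to $\ZZ$ for the remaining $0 \le i \le 10-k$.
\end{theorem}

\begin{proof}
We first note that $X_K$ has the K\"unneth property and that $\chi(X_K) = 16 - 2k$.
For $k = 0$ both facts follow from the paving by Schubert cells.
For $k \ge 1$ the space $K$ contains no pure spinors by Lemma~\ref{lemma:pure},
so they follow from Proposition~\ref{proposition:h} and Lemma~\ref{lemma:cayley}.
By Lemma~\ref{lemma:kunneth}(3),
\begin{equation*}
\bM(X_K) \cong \bigoplus_i (\bL^i)^{\oplus n_i}
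\end{equation*}
for some integers $n_i \ge 0$.
It follows that $\CH^i(X_K) \cong \ZZ^{n_i}$, that $b_{2i}(X_K) = n_i$, and that the odd Betti numbers vanish.

Put $d = 10-k$. The Lefschetz hyperplane theorem, Poincar\'e duality, and the value of $\chi(X_K)$ give
\begin{equation*}
n_i = n_{d-i} = b_{2i}(X) \quad\text{for $2i < d$},
\qquad
\sum_{i=0}^d n_i = 2d - 4.
\end{equation*}
These conditions determine all the $n_i$.
By~\eqref{eq:betti-x} they are satisfied by the sequence equal to~2 for $3 \le i \le d-3$ and to~1 for the other $0 \le i \le d$.
This is the sequence in the statement.
\end{proof}

\end{document}
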